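\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mainthm}{Theorem}[section]
\newtheorem{mainprop}[mainthm]{Proposition}
\renewcommand{\themainthm}{\thesection.\Alph{mainthm}}
\newtheorem{lemm}[subsubsection]{Lemma}
\newtheorem{obsv}[subsubsection]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\Cat}{\mathcal{E}}

\title{The Multiplicative Structure of the Bar Complex:\\ an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fresse proved that the shuffle product on the bar complex of a commutative algebra extends to a natural E-infinity structure on the bar complex of any E-infinity algebra, and that the extension is unique up to homotopy. We prove both assertions, over any commutative ring, by applying one elementary lifting argument twice. The proof needs no model structure on modules or algebras and no homotopy invariance theorem.

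The uniqueness assertion also becomes stronger. Two structures are joined by a single natural span of chain homotopy equivalences, with no cofibrancy assumption on the algebra.
\end{abstract}

\section*{Introduction}

The reduced bar complex $B(A)$ of a commutative differential graded algebra is again commutative, under the shuffle product. Let $\E$ be an $E_\infty$-operad, and let $\Q$ be a cofibrant operad with a morphism to the commutative operad $\Com$. The main theorems of Fresse's article \cite[Theorems 2.1.B and 2.2.B]{Bar} provide an action of $\Q$ on the bar complex of every $\E$-algebra $A$, with two properties:
\begin{enumerate}
\item The action is natural in $A$.
\item The action is given by the shuffle product when $A$ is commutative.
\end{enumerate}
The action is defined on the bar module $B_\E$, the right $\E$-module which represents the functor $B$. Any two such actions on $B_\E$ give weakly equivalent $\Q$-algebras $B(A)$, provided that the underlying object of $A$ is cofibrant.

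We give a short proof of these theorems. It rests on one statement: an action of $\Q$ lifts along any surjective quasi-isomorphism whose source is a cell module. For existence, we apply the statement to the projection $B_\E\to B_\Com$. For uniqueness, we apply it to a map
\[
B_\E\oplus D\longrightarrow (B_\E,\nabla_0)\times_{B_\Com}(B_\E,\nabla_1),
\]
where $\nabla_0,\nabla_1$ are the two actions. This map is the diagonal, made surjective by the addition of a contractible summand $D$. A contracting homotopy survives evaluation on any algebra. Hence both projections give equivalences for every $A$.

\medskip
The proof in \cite{Bar} relies on four general results:
\begin{enumerate}
\item the monoidal model structure on right modules \cite[\S14]{Book};
\item the semi-model structure on algebras in right modules \cite[\S12]{Book};
\item the cofibrancy of the module underlying a cofibrant algebra \cite[Proposition 12.3.2]{Book};
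\item the homotopy invariance of functors represented by modules \cite[Theorem 15.1.A]{Book}.
\end{enumerate}
We use none of them. Our existence proof keeps Fresse's idea of lifting the shuffle product, and justifies the lifting by one induction and one finite filtration. The main change is in the uniqueness proof. Fresse resolves in the category of algebras, and must then show that evaluation preserves the resulting weak equivalences. We resolve in the category of modules, where the resolution is just $B_\E\oplus D$, and we put the algebra structure on it afterwards.

\medskip
The bar module and the formulation of the problem are Fresse's. The other earlier work closest to ours is the following.
\begin{enumerate}
\item The lifting statement is a form of the homotopy invariance property of Boardman and Vogt \cite{BV}. We prove it by the pullback argument of Berger and Moerdijk \cite[Theorem 3.5(b)]{BM}, together with the induction of the method of acyclic models \cite{Models}. Linear homological algebra of quasi-free right modules is also used in \cite{Iterated}, to lift the differentials of iterated bar complexes. That article refers to \cite{Bar} for multiplicative structures.
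\item Fresse \cite{Props} and Yalin \cite{Yalin} obtain zigzags of algebras by lifting actions to path objects. Our module $B_\E\oplus D$ plays a similar part. Fibre products and contractible summands are, of course, standard devices.
\item Other constructions treat particular operads or algebras. They include Smith's work on the cobar construction \cite{Smith}, Fresse's action of the Barratt--Eccles operad on bar complexes of algebras over the surjection operad \cite{Note}, and the work of Medina-Mardones and Rivera on Adams' cobar construction \cite{MR}. A Hopf refinement of the theorem is proved over a field in \cite{Hopf}, by means of further model structures.
\end{enumerate}

As in \cite{Bar}, algebras have no unit. An augmented algebra is to be replaced by its augmentation ideal.

\section*{Contents}

The part \emph{``Background''} fixes definitions. In the part \emph{``Actions on the bar construction''}, we prove the lifting statement in \S\ref{Lifting} and the two main theorems in \S\ref{Structure}. The last section, \S\ref{Interpretation}, is a complement on the comparison of $B(A)$ with the categorical bar construction. The main theorems do not depend on it.

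\section*{Background}

\subsection{Operads}

\subsubsection{Conventions}
We work with unbounded chain complexes (dg-modules) over a commutative ring $\kk$, with the usual sign rule. A \emph{weak equivalence} is a quasi-isomorphism, and an \emph{acyclic fibration} is a surjective quasi-isomorphism. For operads and their modules, these conditions are imposed in each arity.

All operads vanish in arity $0$. In particular $\Com(0)=0$ and $\Com(n)=\kk$ for $n\geq1$. An operad $\Q$ is \emph{cofibrant} if morphisms out of $\Q$ lift along acyclic fibrations of operads. Thus every acyclic fibration of operads $\Q'\to\Q$ has a section.

\subsubsection{On $E_\infty$-operads}\label{Einfinity}
A complex of modules over a ring is \emph{cofibrant} if it is a retract of a complex with a well-ordered basis, in which the differential of each basis element involves only earlier ones. Every chain map from a cofibrant complex to an acyclic complex is null-homotopic \cite[\S2.3]{Hovey}.

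An \emph{$E_\infty$-operad} is an operad $\E$ with a weak equivalence $\epsilon:\E\to\Com$, such that each $\E(n)$ is cofibrant over $\kk[\Sigma_n]$, and hence over $\kk$. The main theorems only use the following consequence:
\begin{equation}\label{Hyp}\tag{$*$}
\epsilon:\E(n)\to\kk\ \text{is a surjective chain homotopy equivalence for } n\geq1.
\end{equation}
To see this, choose a cycle $e$ with $\epsilon(e)=1$. Then $\E(n)=\kk e\oplus\ker\epsilon$. The projection onto the acyclic complex $\ker\epsilon$ is null-homotopic, so $\ker\epsilon$ is contractible.

Let $\K$ be Stasheff's operad, generated by the operations $\mu_r$, $r\geq2$, of an $A_\infty$-algebra. As in \cite{Bar}, the operad $\E$ comes with a fixed morphism $\K\to\E$, whose composite with $\epsilon$ sends $\mu_2$ to the product and the other $\mu_r$ to zero.

\subsection{Modules over operads and functors}

\subsubsection{Right modules}
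A \emph{right module} over an operad $\R$ is a collection of $\Sigma_n$-complexes $M(n)$ with unital, associative and equivariant compositions $\circ_i:M(m)\otimes\R(n)\to M(m+n-1)$. We also index inputs by finite sets. Right modules form a symmetric monoidal category, with
\[
(M\otimes N)(I)=\bigoplus_{I=I_1\sqcup I_2}M(I_1)\otimes N(I_2).
\]
The complex $\Hom_\R(M,N)$ consists of the \emph{homomorphisms}: the maps of any degree which commute with permutations and with the $\circ_i$. Its cycles of degree $0$ are the \emph{morphisms}. Homotopies of modules are taken in this complex.

A $\Q$-algebra structure on $M$ is an operad morphism $\Q\to\End_M$, where $\End_M(r)=\Hom_\R(M^{\otimes r},M)$ for $r\geq1$. We write $q_M$ for the image of $q\in\Q(r)$. For example, composition makes $\R$ an $\R$-algebra in right $\R$-modules.

\subsubsection{Evaluation on an algebra}\label{Evaluation}
Let $\Cat$ be the category of dg-modules or the category of right modules over some operad. For an $\R$-algebra $A$ in $\Cat$, let $S_\R(M,A)$ be the quotient of
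\[
S(M,A)=\bigoplus_n M(n)\otimes_{\Sigma_n}A^{\otimes n}
\]
by the relations $(x\circ_i p)(a_1,a_2,\dots)=\pm x(a_1,\dots,p(a_i,\dots),\dots)$.

The following properties can be read off this presentation (see also \cite[\S\S5--6]{Book}). The functor $S_\R(-,A)$ preserves colimits and acts on hom-complexes by chain maps, naturally in $A$. In particular, \emph{it preserves homotopies}. We have $S_\R(\R,A)=A$ and $S_\R(M,\R)=M$. Concatenation gives an associative and symmetric identification
\[
S_\R(M,A)\otimes S_\R(N,A)=S_\R(M\otimes N,A),
\]
because a relation at an input of $x\otimes y$ is a relation for $x$ or a relation for $y$. Consequently $S_\R(-,A)$ carries $\Q$-algebras in right $\R$-modules, and their morphisms, to $\Q$-algebras in $\Cat$ and their morphisms.

\subsubsection{The bar complex and the bar module}\label{BarDefinition}
The bar complex of a $\K$-algebra $A$ in $\Cat$ is $B(A)=\bigoplus_{m\geq1}(\Sigma A)^{\otimes m}$. Its differential is the sum of the internal differential and of the usual terms
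\[
\pm\,\id\otimes\dots\otimes\mu_r\otimes\dots\otimes\id,\qquad r\geq2,
\]
which lower the length $m$. When $A$ is commutative, the shuffle product makes $B(A)$ a commutative algebra \cite{EM}.

For $\R=\E$ or $\Com$, the \emph{bar module} $B_\R$ is the bar complex of the algebra $\R$ in right $\R$-modules. By \S\ref{Evaluation}, we have $S_\R(B_\R,A)=B(A)$. For $\R=\Com$, this identity respects shuffle products. The augmentation $\epsilon$ induces a morphism of right $\E$-modules
\[
\pi=B(\epsilon):B_\E\to B_\Com.
\]

\section*{Actions on the bar construction}

From now on, $\Q$ is a cofibrant operad.

\section{The lifting of algebra structures}\label{Lifting}

\subsection*{Introduction}
In this section, all objects are right modules over an arbitrary operad $\R$. Cell modules are defined in \S\ref{CellDefinition}. We prove two propositions, of which the second is an application of the first.

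\begin{mainprop}\label{Transfer}
Let $p:M\to N$ be an acyclic fibration, where $M$ is a cell module and $N$ is a $\Q$-algebra. Then $M$ has a $\Q$-algebra structure for which $p$ is a morphism of $\Q$-algebras.
\end{mainprop}

\begin{mainprop}\label{Span}
Let $M\xrightarrow{u}Y\xleftarrow{v}X$ be morphisms of $\Q$-algebras, where $M$ is a cell module and $v$ is an acyclic fibration. Let $f:M\to X$ be a morphism of modules with $vf=u$.

Then there are a contractible module $D$, a morphism $g:D\to X$ and a $\Q$-algebra structure on $M\oplus D$ for which
\[
M\xleftarrow{\ (\id,0)\ }M\oplus D\xrightarrow{\ (f,g)\ }X
\]
are morphisms of $\Q$-algebras.
\end{mainprop}

\subsection{Cell modules}

\subsubsection{Definition}\label{CellDefinition}
The module $\R^{\otimes n}$ is free on the element $1\otimes\dots\otimes1$ of arity $n$. Indeed, the unique homomorphism which sends this element to $y\in N(n)$ is $p_1\otimes\dots\otimes p_n\mapsto y(p_1,\dots,p_n)$.

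We call $M$ a \emph{cell module} if two conditions hold:
\begin{enumerate}
\item Apart from its differential, $M$ is a direct sum of shifts of modules $\R^{\otimes n}$. A homomorphism out of $M$ is then specified by arbitrary values on the generators.
\item Each generator $x$ has a \emph{height} in $\mathbb N$, and $dx$ lies in the submodule generated by the generators of smaller height.
\end{enumerate}
Direct sums of cell modules are cell modules. So are tensor products: we have $\R^{\otimes m}\otimes\R^{\otimes n}=\R^{\otimes(m+n)}$, and we give a generator $x\otimes y$ the sum of the heights of $x$ and $y$.

\begin{lemm}\label{Exact}
If $M$ is a cell module and $p:X\to Y$ is an acyclic fibration, then $p_*:\Hom_\R(M,X)\to\Hom_\R(M,Y)$ is an acyclic fibration.
\end{lemm}

\begin{proof}
The map $p_*$ is surjective, since values on generators can be lifted. Its kernel is $\Hom_\R(M,Z)$, where $Z=\ker p$ is acyclic. Let $f$ be a cycle of degree $k$ in this complex. We construct a homomorphism $h$ with $dh+(-1)^khd=f$ by induction on height. For a generator $x$, the equation already holds on $dx$. Therefore
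\[
d\bigl(f(x)-(-1)^kh(dx)\bigr)=(-1)^kf(dx)-(-1)^kf(dx)=0.
\]
Since $Z$ is acyclic, we can choose $h(x)\in Z$ with boundary $f(x)-(-1)^kh(dx)$.
\end{proof}

\subsection{The two liftings}

\begin{proof}[Proof of Proposition \ref{Transfer}]
For $r\geq1$, set
\[
\Q'(r)=\{(q,\theta)\in\Q(r)\times\End_M(r)\ :\ p\,\theta=q_N\,p^{\otimes r}\}.
\]
The condition holds for the unit and is stable under differentials, permutations and composition. Thus $\Q'$ is a suboperad of $\Q\times\End_M$. The projection $\Q'(r)\to\Q(r)$ is a pullback of
\[
p_*:\Hom_\R(M^{\otimes r},M)\to\Hom_\R(M^{\otimes r},N).
\]
By Lemma \ref{Exact} for the cell module $M^{\otimes r}$, it is surjective with acyclic kernel. Hence $\Q'\to\Q$ has a section. The composite $\Q\to\Q'\to\End_M$ is the required structure.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Span}]
Let $J=\ker v$, an acyclic module. The fibre product $M\times_YX$ is a $\Q$-algebra under componentwise operations. As a module, it is isomorphic to $M\oplus J$ by the map $(m,j)\mapsto(m,f(m)+j)$.

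Let $D$ be the cell module with two generators $x_j$ and $y_j=dx_j$ for each homogeneous element $j$ of $J$, where $x_j$ has the arity and the degree of $j$. The homomorphism $y_j\mapsto x_j$, $x_j\mapsto0$ contracts $D$. The morphism $g:D\to J$ with $g(x_j)=j$ and $g(y_j)=dj$ is a surjection between acyclic modules. Thus
\[
\id\oplus g:M\oplus D\to M\oplus J\cong M\times_YX
\]
is an acyclic fibration whose source is a cell module. Proposition \ref{Transfer} makes it a morphism of $\Q$-algebras. Its two components are $(\id,0)$ and $(f,g)$.
\end{proof}

\section{The multiplicative structure of the bar complex}\label{Structure}

\subsection*{Introduction}
Fix an $E_\infty$-operad $\E$ and an operad morphism $\phi:\Q\to\Com$. For a commutative algebra $A$, the \emph{shuffle action} of $\Q$ on $B(A)$ is the one given by $\phi$ and the shuffle product. We always equip $B_\Com$ with this action.

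By \S\S\ref{Evaluation}--\ref{BarDefinition}, an operad morphism $\nabla:\Q\to\End_{B_\E}$ induces an action on $B(A)$ for every $\E$-algebra $A$. We call $\nabla$ \emph{admissible} if it induces the shuffle action on
\[
B_\E\circ_\E\Com=S_\E(B_\E,\Com)=B_\Com.
\]
This is the condition imposed in \cite[Theorem 2.A]{Bar}.

\begin{mainthm}[Existence]\label{Existence}
There is an admissible morphism $\nabla:\Q\to\End_{B_\E}$. Every admissible morphism makes $B$ a functor from $\E$-algebras in $\Cat$ to $\Q$-algebras in $\Cat$, and induces the shuffle action on $B(A)$ whenever $A$ is commutative.
\end{mainthm}

\begin{mainthm}[Uniqueness]\label{Uniqueness}
Let $\nabla_0$ and $\nabla_1$ be admissible.
\begin{enumerate}
\item The maps $(B_\E,\nabla_0)\xrightarrow{\pi}B_\Com\xleftarrow{\pi}(B_\E,\nabla_1)$ are weak equivalences of $\Q$-algebras in right $\E$-modules.
\item There are a functor $P$ from $\E$-algebras in $\Cat$ to $\Q$-algebras in $\Cat$ and natural morphisms of $\Q$-algebras
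\[
(B(A),\nabla_0)\longleftarrow P(A)\longrightarrow(B(A),\nabla_1)
\]
which are chain homotopy equivalences, hence weak equivalences, for every $\E$-algebra $A$.
\end{enumerate}
\end{mainthm}

These statements contain Theorems 2.1.A--B and 2.2.A--B of \cite{Bar}.

\subsection{The existence theorem}

\begin{lemm}\label{BarModule}
The bar module $B_\E$ is a cell module, and $\pi:B_\E\to B_\Com$ is an acyclic fibration.
\end{lemm}

\begin{proof}
Give the generator $[1|\cdots|1]$ of $(\Sigma\E)^{\otimes m}$ the height $m$. Since $d1=0$, its differential involves only smaller lengths. This proves the first assertion.

In arity $n$, the lengths run from $1$ to $n$, because $\E(0)=\Com(0)=0$. In length $m$, the map $\pi$ is, up to suspension, the sum of the maps
\[
\epsilon\otimes\dots\otimes\epsilon:\E(I_1)\otimes\dots\otimes\E(I_m)\to\kk
\]
over the ordered partitions of $\{1,\dots,n\}$ into $m$ nonempty blocks. By \eqref{Hyp}, these are surjective chain homotopy equivalences. So $\pi$ is surjective, and it is a quasi-isomorphism on each quotient of the finite filtration by length. The five lemma completes the proof.
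\end{proof}

\begin{obsv}\label{Admissible}
For $\nabla:\Q\to\End_{B_\E}$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\nabla$ is admissible;
\item[(b)] $\pi:(B_\E,\nabla)\to B_\Com$ is a morphism of $\Q$-algebras;
\item[(c)] $\nabla$ induces the shuffle action on $B(A)$ for every commutative algebra $A$, in each of the categories $\Cat$.
\end{enumerate}
\end{obsv}

\begin{proof}
The action induced on $B(A)$ is natural in $A$, and equals $\nabla$ for $A=\E$. Naturality along $\epsilon:\E\to\Com$ shows that (a) implies (b). For a commutative algebra $A$, the map
\[
S_\E(\pi,A):S_\E(B_\E,A)\to S_\E(B_\Com,A)=S_\Com(B_\Com,A)
\]
is the identity of $B(A)$, so (b) implies (c). Finally, (a) is the case $A=\Com$ of (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Existence}]
By Lemma \ref{BarModule}, Proposition \ref{Transfer} applies to $\pi$. It gives a morphism $\nabla$ satisfying (b), which is therefore admissible. The other assertions are \S\ref{Evaluation} and (c).
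\end{proof}

\subsection{The uniqueness theorem}

\begin{proof}[Proof of Theorem \ref{Uniqueness}]
The first assertion follows from Lemma \ref{BarModule} and Observation \ref{Admissible}. For the second, apply Proposition \ref{Span} with
\[
M=(B_\E,\nabla_0),\qquad X=(B_\E,\nabla_1),\qquad u=v=\pi,\qquad f=\id.
\]
We obtain morphisms of $\Q$-algebras
\[
(B_\E,\nabla_0)\xleftarrow{\ (\id,0)\ }B_\E\oplus D\xrightarrow{\ (\id,g)\ }(B_\E,\nabla_1).
\]
Both are left inverse to the inclusion of $B_\E$, which is a homotopy equivalence of right $\E$-modules because $D$ is contractible. So both are homotopy equivalences of right $\E$-modules. Set $P(A)=S_\E(B_\E\oplus D,A)$. The theorem follows, since $S_\E(-,A)$ preserves morphisms of $\Q$-algebras and homotopies.
\end{proof}

\begin{remark}
The statement for arbitrary $A$ cannot be obtained by merely replacing $A$ with a cofibrant algebra, because $B$ does not preserve all weak equivalences. For example, take $\kk=\mathbb Z$, and give the zero product to $\mathbb Z/2$ and to its resolution $\mathbb Z\xrightarrow{2}\mathbb Z$. The two bar complexes split by length, and their summands of length $2$ have different homology.
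\end{remark}

\section{The comparison with the categorical bar construction}\label{Interpretation}

\subsection*{Introduction}
The coproducts $A^{\vee n}$ of an algebra $A$ form a simplicial algebra. The inner faces fold two adjacent copies of $A$, the outer faces kill the first or the last copy, and the degeneracies are the inclusions which miss one copy. The \emph{categorical bar construction} $C(A)$ is the normalized complex of this object. It is an algebra through the Eilenberg--Mac Lane shuffle map.

Proposition \ref{Span} also gives the comparison of \cite[Theorem 4.1.3]{Bar}.

\begin{mainthm}\label{Comparison}
Let $\nabla$ be admissible, and let $\psi:\Q\to\E$ be an operad morphism with $\epsilon\psi=\phi$. There are natural morphisms of $\Q$-algebras
\[
(B(A),\nabla)\longleftarrow P'(A)\longrightarrow\psi^*C(A).
\]
The first is a chain homotopy equivalence for every $\E$-algebra $A$. The second is a weak equivalence when $A$ is a cofibrant $\E$-algebra.
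\end{mainthm}

Fresse combines this comparison with results of Mandell \cite{Mandell} to identify $B(A)$ with the suspension of $A$ and to compute cochains of iterated loop spaces. We do not revisit those deductions.

\subsection{The categorical bar module}\label{CategoricalModule}

We recall the computation of $C_\R=C(\R)$ from \cite[\S3.3, \S4.1]{Bar}. Let $L_n(I)$ be the sum of copies of $\R(I)$ indexed by the labellings $I\to\{1,\dots,n\}$. This is a right $\R$-module, in which inputs grafted at $i$ inherit the label of $i$. The object $S(L_n,A)$ is the free $\R$-algebra on $A^{\oplus n}$. The relations of \S\ref{Evaluation} say that the $n$ inclusions of $A$ are algebra morphisms. Hence $S_\R(L_n,A)=A^{\vee n}$, and in particular $L_n=\R^{\vee n}$. Since evaluation preserves cokernels and tensor products, we get $S_\R(C_\R,A)=C(A)$ as $\R$-algebras.

The simplicial operators act on labellings only. The nondegenerate labellings are the surjective ones, that is, the ordered partitions of $I$. On these, the outer faces vanish, the inner faces merge adjacent blocks, and the Eilenberg--Mac Lane map shuffles blocks. With the usual signs, this identifies $C_\Com$ with the commutative algebra $B_\Com$, and it gives
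\[
C_\E(n)=\E(n)\otimes B_\Com(n).
\]
The augmentation induces a morphism of $\E$-algebras $v=\epsilon\otimes\id:C_\E\to B_\Com$. It is an acyclic fibration by \eqref{Hyp}.

\subsection{The equivalence of the two constructions}

The next lemma is a variant of a result of \cite[\S15]{Book}. We prove it directly.

\begin{lemm}\label{CellAlgebra}
Let $Z$ be a right $\E$-module such that each $Z(n)$ is contractible over $\kk[\Sigma_n]$. Then $S_\E(Z,A)$ is acyclic for every cofibrant $\E$-algebra $A$.
\end{lemm}

\begin{proof}
Cofibrant algebras are retracts of cell algebras, so we may assume that $A$ is a cell algebra. This means that $A$ is the free algebra on an object $V=\bigoplus_\alpha V_\alpha$ of $\Cat$, indexed by ordinals, with a derivation $\partial$ added to its natural differential $\delta$. The derivation sends $V_\alpha$ into the subalgebra generated by the $V_\beta$ with $\beta<\alpha$. Then $S_\E(Z,A)$ is $S(Z,V)$ with the differential $d=\delta+\partial$.

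Give a tensor with factors in $V_{\alpha_1},\dots,V_{\alpha_n}$, where $\alpha_1\geq\dots\geq\alpha_n$, the ordinal weight $\omega^{\alpha_1}+\dots+\omega^{\alpha_n}$. The map $\partial$ replaces one index by finitely many smaller ones, so it lowers weights. The contractions of the $Z(n)$ induce a weight-preserving map $h$ with $\delta h+h\delta=\id$. Thus $dh+hd=\id+T$, where $T$ lowers weights and is therefore locally nilpotent. The null-homotopic chain map $\id+T$ is invertible, so the homology vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Comparison}]
An acyclic fibration is surjective on cycles. So Lemma \ref{Exact} gives a morphism of modules $f:B_\E\to C_\E$ with $vf=\pi$, and $f$ is a weak equivalence. Proposition \ref{Span} gives morphisms of $\Q$-algebras
\[
(B_\E,\nabla)\xleftarrow{\ (\id,0)\ }B_\E\oplus D\xrightarrow{\ (f,g)\ }\psi^*C_\E.
\]
Set $P'(A)=S_\E(B_\E\oplus D,A)$. As $D$ is contractible, it remains to show that $S_\E(f,A)$ is a weak equivalence for cofibrant $A$. We check that Lemma \ref{CellAlgebra} applies to the cone $Z$ of $f$.

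Call a $\Sigma_n$-complex $W$ \emph{$K$-projective} if $\Hom_{\Sigma_n}(W,-)$ preserves acyclic complexes. This property passes to extensions which split in each degree. The complex $B_\E(n)$ is $K$-projective, because its length quotients are sums of shifts of complexes induced from the cofibrant $(\Sigma_{n_1}\times\dots\times\Sigma_{n_m})$-complexes $\E(n_1)\otimes\dots\otimes\E(n_m)$. The complex $C_\E(n)$ is $K$-projective, because
\[
\Hom_{\Sigma_n}(C_\E(n),-)=\Hom_{\Sigma_n}\bigl(\E(n),\Hom_\kk(B_\Com(n),-)\bigr)
\]
and $B_\Com(n)$ is a bounded complex of free $\kk$-modules. Hence $Z(n)$ is $K$-projective. It is also acyclic, so its identity is equivariantly null-homotopic.
\end{proof}

\end{document}
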